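\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\re}{\mathbin{\upharpoonright}}
\newcommand{\cf}{\operatorname{cf}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Def}[Theorem]{Definition}
\newenvironment{Definition}{\begin{Def}\em}{\end{Def}}
\newenvironment{Proof}[1][Proof]{\noindent{\em #1.}}{~$\Box$\bigskip}

\title{Finite matrices and tightness in products of fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem by which Brendle and LaBerge control the tightness of a product of two fans: if $\lambda\le\theta$, $\cf(\theta)\ge\omega_1$, and either $\lambda$ is regular or $\lambda^\omega\le\theta$, then a ccc forcing adds an unbounded family of $\theta$ functions from $\lambda$ to $\omega$ whose small subfamilies and small restrictions are all bounded. The conditions are finite matrices, and one amalgamation lemma yields both the chain condition and the unboundedness. We also show that no hypothesis on $\lambda$ is needed when $\lambda<\theta$.
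\end{abstract}

\section{Introduction}

The fan $F_\theta$ consists of $\theta$ convergent sequences, its spines, glued together at their limit $\infty$. Each fan has countable tightness, but a product of two fans need not. For infinite cardinals $\lambda\le\theta$, a set $X$ of isolated points of $F_\theta\times F_\lambda$ is called {\em $(\theta,\lambda)$-good\/} if it accumulates at $(\infty,\infty)$, while no subset of $X$ does so that has fewer than $\theta$ points, involves fewer than $\lambda$ spines of the second factor, or (when $\lambda=\theta$) involves fewer than $\theta$ spines of the first. Such a set witnesses $t(F_\theta\times F_\lambda)=\theta$. By work of LaBerge and Landver \cite{LL}, it also yields a first countable space that is $<\!\theta$-collectionwise Hausdorff but not $\le\!\theta$-collectionwise Hausdorff; see also \cite{EGKTT}.

Brendle and LaBerge \cite{BL} obtain good sets from families of integer-valued functions, compared in the following two ways.

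\begin{Definition}
Let $f$ and $g$ map the same set into $\omega$.
\begin{enumerate}
\item[(a)] $f\le^*g$ means that $\{\zeta:f(\zeta)>g(\zeta)\}$ is finite.
\item[(b)] $f\le^+g$ means that, for some $k\in\omega$, $f(\zeta)\le\max\{k,g(\zeta)\}$ for every $\zeta$.
\end{enumerate}
\end{Definition}

Their main result is the next theorem \cite[Theorem 3.1]{BL}. The family it provides gives a $(\theta,\lambda)$-good set \cite[Lemma 1.3]{BL}.

\begin{Theorem}[Brendle--LaBerge]\label{main}
Suppose that $\lambda\le\theta$ are infinite cardinals, that $\cf(\theta)\ge\omega_1$, and that $\lambda$ is regular or $\lambda^\omega\le\theta$. Then some ccc partial order adds functions $f_\xi\in\omega^\lambda$, $\xi<\theta$, such that in the extension:
\begin{enumerate}
\item[\em (a)] $\{f_\xi:\xi<\theta\}$ has no $\le^+$-bound;
\item[\em (b)] $\{f_\xi:\xi\in B\}$ has a $\le^*$-bound for every $B\in[\theta]^{<\theta}$;
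\item[\em (c)] $\{f_\xi\re A:\xi<\theta\}$ has a $\le^*$-bound for every $A\in[\lambda]^{<\lambda}$.
\end{enumerate}
\end{Theorem}

The only earlier proof we know is the original one. It adds Cohen functions with countable supports and then bounds them by a product of Hechler-like forcings. The ccc comes from a delta-system argument. For (a), one builds an $\omega_1$-sequence of conditions, presses down, factors the iteration, finds an intermediate extension in which a certain set is stationary, and presses down again. This is carried out for $\cf(\lambda)\ge\omega_1$ and $\lambda^\omega\le\theta$, and modifications are indicated for two further cases.

In this paper the functions and their bounds are added together, as the rows of one generic matrix. We show that a condition can be amalgamated with any extension of its trace on a countable elementary submodel, and that certain entries of the amalgam can be chosen at will. The first fact gives the ccc and the second gives (a). The forcing argument is the same for all $\lambda$, and it needs no iteration, delta systems or pressing down. Section~\ref{forcing} contains the whole proof and uses only textbook facts. Section~\ref{singular} is a supplement that weakens the hypothesis.

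Several ingredients are borrowed. The countable supports, the two ways of choosing them, and the plan of adding a bound for each small ground model set come from \cite{BL}. Our partial order is a variant, with $\lambda$ columns, of Farah's forcing for embedding a partial order into $(\omega^\omega,\le^*)$ \cite{F}, which has its roots in Hechler's work \cite{H}; the use of submatrices as reductions also follows \cite{F}. In Mitchell's terminology \cite{Mi}, Lemma~\ref{amalgam} implies that the trivial condition is strongly generic. Deducing the ccc from genericity of the trivial condition is an idea of Mekler \cite{Me}.

\section{Forcing good sets with finite matrices}\label{forcing}

Fix $\lambda\le\theta$ as in Theorem~\ref{main}. By a {\em model\/} we mean an elementary submodel of $H(\chi)$, where $\chi=(2^\theta)^+$. Recall that finite subsets of a model are elements of it, and countable elements of a model are subsets of it.

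We first choose the supports. Call a family $\mathcal K$ of countable subsets of $\lambda$ {\em adequate for $\lambda$\/} if for every $x\in H(\chi)$ there are a countable model $M\ni x$ and a $K\in\mathcal K$ such that
\[
K\cap M\not\subseteq A\qquad\mbox{for all }A\in M\cap[\lambda]^{<\lambda}.
\]

\begin{Lemma}\label{supports}
If $\lambda$ is regular or $\lambda^\omega\le\theta$, then some family of size at most $\theta$ is adequate for $\lambda$.
\end{Lemma}

\begin{Proof}
If $\lambda^\omega\le\theta$, take $\mathcal K=[\lambda]^\omega$, and if $\lambda=\omega$, take $\mathcal K=\{\omega\}$. Any countable model $M\ni x,\lambda$ then works with $K=M\cap\lambda$, because $\min(\lambda\setminus A)\in M$ for $A\in M\cap[\lambda]^{<\lambda}$.

If $\lambda$ is regular and uncountable, let $\mathcal K$ consist of one countable cofinal set $L_\delta\subseteq\delta$ for each $\delta<\lambda$ of cofinality $\omega$. Given $x$, let $N$ be the union of an increasing chain of models $N_n\ni x,\lambda$ $(n\in\omega)$ of size less than $\lambda$ with $\sup(N_n\cap\lambda)+1\subseteq N_{n+1}$. Then $\delta=N\cap\lambda$ is an ordinal below $\lambda$ of cofinality $\omega$. Take a countable $M\prec N$ that includes $L_\delta\cup\{x,\lambda\}$. If $A\in M\cap[\lambda]^{<\lambda}$, then $\sup A\in N\cap\lambda=\delta$, so $L_\delta\not\subseteq A$.
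\end{Proof}

Fix such a family $\mathcal K$, and let $\vec K=\langle K_\xi:\xi<\theta\rangle$ list each of its members $\theta$ times. Let $S$ be the set of pairs $s=(A_s,B_s)$ with $A_s\in[\lambda]^{<\lambda}$ and $B_s\in[\theta]^{<\theta}$. The letters $\xi$, $\zeta$ and $s$ always range over $\theta$, $\lambda$ and $S$, respectively. We say that $s$ {\em covers\/} $(\xi,\zeta)$ if $\xi\in B_s$ or $\zeta\in A_s$. Row $\xi$ of the generic matrix will be $f_\xi$, and row $s$ will be the bound that serves $A_s$ and $B_s$.

\begin{Definition}
A condition $p\in\PP$ is a matrix of natural numbers, with a finite set of rows $u_p\subseteq\theta\cup S$ and a finite set of columns $v_p\subseteq\lambda$, such that
\begin{enumerate}
\item[(1)] $p(\xi,\zeta)=0$ whenever $\xi\in u_p$ and $\zeta\in v_p\setminus K_\xi$.
\end{enumerate}
(Both $u_p$ and $v_p$ are part of the data.) We put $q\le p$ if $p$ is a submatrix of $q$ and
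\begin{enumerate}
\item[(2)] $q(\xi,\zeta)\le q(s,\zeta)$ whenever $\xi,s\in u_p$, $\zeta\in v_q\setminus v_p$, and $s$ covers $(\xi,\zeta)$.
\end{enumerate}
\end{Definition}

This relation is transitive: if $r\le q\le p$, then (2) for a column in $v_r\setminus v_p$ follows from $q\le p$ when the column is in $v_q$, and from $r\le q$ otherwise. Any condition can be extended by a new row or column of zeros. So a generic filter $G$ yields a matrix on $(\theta\cup S)\times\lambda$. We call its rows $f_\xi$ and $g_s$.

Let $M$ be a countable model with $\vec K\in M$, and let $p\in\PP$. The submatrix $p\re M$ with rows $u_p\cap M$ and columns $v_p\cap M$ is a condition, and it belongs to $M$. Say that $(\xi,\zeta)$ is {\em free\/} for $p$ and $M$ if
\[
\xi\in u_p\setminus M,\qquad \zeta\in K_\xi\setminus v_p,\qquad\mbox{and no $s\in u_p\cap M$ covers $(\xi,\zeta)$.}
\]

\begin{Lemma}\label{amalgam}
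With $M$ and $p$ as above, suppose that $r\in\PP\cap M$, $r\le p\re M$, and $n\in\omega$. Then there is a $q\le p,r$ such that $q(\xi,\zeta)=n$ for every free pair $(\xi,\zeta)$ with $\zeta\in v_r$.
\end{Lemma}

\begin{Proof}
Since $u_r,v_r\subseteq M$, every position common to $p$ and $r$ is a position of $p\re M$, and so $p$ and $r$ agree there. Copy both into a matrix $q$ with rows $u_p\cup u_r$ and columns $v_p\cup v_r$, and call the remaining positions {\em blank}. Every free pair in this matrix is blank, as $\xi\notin u_r$ and $\zeta\notin v_p$. Write $n$ at the free pairs and $0$ at all other blank positions $(\xi,\zeta)$. At the blank positions $(s,\zeta)$, write a number at least as large as all the entries so far. Free pairs satisfy $\zeta\in K_\xi$, so (1) holds and $q\in\PP$.

To see that $q\le r$, let $\xi\in u_r$ and $\zeta\in v_p\setminus v_r$. Then $\zeta\notin M$, because $v_p\cap M\subseteq v_r$. But $\xi\in M$, so $K_\xi\subseteq M$. Hence $q(\xi,\zeta)=0$ by (1), and (2) holds.

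To see that $q\le p$, let $\xi,s\in u_p$ and $\zeta\in v_r\setminus v_p$, where $s$ covers $(\xi,\zeta)$.
\begin{itemize}
\item If $s\notin M$, then $(s,\zeta)$ is blank, so $q(s,\zeta)$ is a largest entry of $q$.
\item If $s\in M$ and $\xi\notin M$, then $(\xi,\zeta)$ is blank and not free, so $q(\xi,\zeta)=0$.
\item If $s,\xi\in M$, then $r(\xi,\zeta)\le r(s,\zeta)$, since $r\le p\re M$.
\end{itemize}
In each case $q(\xi,\zeta)\le q(s,\zeta)$.
\end{Proof}

\begin{Proof}[Proof of Theorem~\ref{main}]
We show that $\PP$ and the functions $f_\xi$ are as required.

\medskip
\noindent{\bf Claim 1:} $\PP$ is ccc.

Let $\mathcal A$ be a maximal antichain, and let $M$ be a countable model containing $\PP$, $\vec K$ and $\mathcal A$. Given $p\in\mathcal A$, elementarity provides $a\in\mathcal A\cap M$ and $r\in\PP\cap M$ with $r\le a$ and $r\le p\re M$. By Lemma~\ref{amalgam}, $p$ is compatible with $r$, and hence with $a$. Thus $p=a$, and $\mathcal A\subseteq M$.

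\medskip
\noindent{\bf Claim 2:} (b) and (c) hold in $V[G]$.

Let $A\in[\lambda]^{<\lambda}$ and $B\in[\theta]^{<\theta}$ be in $V[G]$. By the ccc, cardinals are preserved, and each of these sets is included in a ground model set of the same size. So there is an $s\in S$ with $A\subseteq A_s$ and $B\subseteq B_s$. Given $\xi$, take $p\in G$ with $\xi,s\in u_p$. By (2), $f_\xi(\zeta)\le g_s(\zeta)$ whenever $\zeta\notin v_p$ and $s$ covers $(\xi,\zeta)$. Therefore $f_\xi\re A\le^*g_s\re A$, and if $\xi\in B$, then $f_\xi\le^*g_s$.

\medskip
\noindent{\bf Claim 3:} (a) holds in $V[G]$.

Let $\dot g$ be a name for an element of $\omega^\lambda$. For each $\zeta$, let $D_\zeta$ be the dense set of conditions that have $\zeta$ as a column and decide $\dot g(\zeta)$. Apply the adequacy of $\mathcal K$ to $x=(\PP,\vec K,\langle D_\zeta:\zeta<\lambda\rangle)$ to obtain $M$ and $K$. Since $\cf(\theta)\ge\omega_1$, the union of the countable family $M\cap[\theta]^{<\theta}$ has size less than $\theta$. Choose $\xi$ outside this union with $K_\xi=K$. Then $\xi\notin M$ (otherwise $\{\xi\}\in M$), and $\xi\notin B_s$ for all $s\in M$.

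We show that $\Vdash\dot f_\xi\not\le^+\dot g$. Fix $p\in\PP$ and $k\in\omega$; we may assume that $\xi\in u_p$. The set
\[
A=(v_p\cap M)\cup\bigcup\{A_s:s\in u_p\cap M\}
\]
is a finite union of members of $M\cap[\lambda]^{<\lambda}$, so it is a member too. Hence there is a $\zeta\in(K\cap M)\setminus A$, and the pair $(\xi,\zeta)$ is free for $p$ and $M$. By elementarity, there is an $r\in D_\zeta\cap M$ with $r\le p\re M$, say $r\Vdash\dot g(\zeta)=m$. Lemma~\ref{amalgam} gives a $q\le p,r$ with $q(\xi,\zeta)=k+m+1$. This $q$ forces $\dot f_\xi(\zeta)>\max\{k,\dot g(\zeta)\}$. As $p$ and $k$ were arbitrary, the claim and the theorem follow.
\end{Proof}

\section{Good sets for singular $\lambda$}\label{singular}

The hypothesis on $\lambda$ was used only to obtain an adequate family. Another source of such families is Shelah's theorem on scales \cite[Chapter II, Theorem 1.5]{S}: if $\lambda$ is singular of cofinality $\kappa$, then there are an increasing sequence $\langle\lambda_i:i<\kappa\rangle$ of regular cardinals with supremum $\lambda$ and a sequence $\langle h_\alpha:\alpha<\lambda^+\rangle$ that is increasing and cofinal in $\prod_{i<\kappa}\lambda_i$ under eventual strict domination. It lets us cover, for instance, $\lambda=\aleph_\omega$ and $\theta=\aleph_{\omega+1}$ whatever the value of $\lambda^\omega$.

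\begin{Theorem}\label{extension}
The conclusion of Theorem~\ref{main} holds for all infinite cardinals $\lambda<\theta$ with $\cf(\theta)\ge\omega_1$.
\end{Theorem}

\begin{Proof}
We may assume that $\lambda$ is singular. Take $\kappa$, $\lambda_i$ and $h_\alpha$ as above. By Lemma~\ref{supports}, some family $\mathcal L$ of size at most $\theta$ is adequate for $\kappa$. The family $\mathcal K=\{h_\alpha[L]:\alpha<\lambda^+,\ L\in\mathcal L\}$ has size at most $\theta$, so it suffices to show that it is adequate for $\lambda$.

Given $x$, let $N$ be a model of size $\lambda$ that includes $\lambda\cup\{x\}$. If $A\in[\lambda]^{<\lambda}$, then $\sup(A\cap\lambda_i)<\lambda_i$ for all large $i$. Since $|N|=\lambda$, a single $h_\alpha$ eventually exceeds $i\mapsto\sup(A\cap\lambda_i)$ for every $A\in N\cap[\lambda]^{<\lambda}$. Thus $|h_\alpha^{-1}[A]|<\kappa$ for all such $A$.

Apply the adequacy of $\mathcal L$ to $(x,N,h_\alpha)$ to obtain $M'$ and $L$. Put $M=M'\cap N$ and $K=h_\alpha[L]$. As $N\in M'$, the Tarski--Vaught test shows that $M$ is a model; it is countable and contains $x$. If $A\in M\cap[\lambda]^{<\lambda}$, then $h_\alpha^{-1}[A]\in M'\cap[\kappa]^{<\kappa}$, so there is an $i\in L\cap M'$ with $h_\alpha(i)\notin A$. Finally, $h_\alpha(i)\in K\cap M'\cap\lambda\subseteq K\cap M$.
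\end{Proof}

\section{Questions}

For $\cf(\theta)\ge\omega_1$, Theorems~\ref{main} and~\ref{extension} leave only the case in which $\lambda=\theta$ is singular and $\lambda^\omega>\lambda$. A positive answer to the following question would settle that case as well.

\begin{enumerate}
\item[(1)] Does $ZFC$ prove that every singular $\lambda$ of uncountable cofinality has an adequate family of size $\lambda$?
\end{enumerate}

\end{document}
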